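\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{The case of negative weight}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\dd{\,\mathrm{d}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Zeros of two-variable zeta functions]{Zeros of two-variable zeta functions in negative and complex weights and a question of Lagarias and Rains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-variable zeta function $Z_\Q(w,s)$ of van der Geer and Schoof is the Mellin transform of the $w$th power of Jacobi's theta series. Lagarias and Rains proved a Riemann--von Mangoldt formula for its zeros when $w>0$ and asked whether the same asymptotics hold when $w<0$. We show that they do, with a bounded error term, for every complex $w$ outside $[0,\infty)$. We also locate the zeros: all but finitely many are simple and lie close to four explicit curves, which leave every vertical strip. For every number field and every complex $w$, we prove that the two main terms of the counting formula are those of the Dedekind zeta function. Finally, we show that the classical error term can fail: for $\Q(\sqrt{-3})$ and $w=-1$ there is a third term, of order $T/\log T$.
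\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Counting formulas}
Let $\vartheta(x)=\sum_{m\in\Z}e^{-\pi m^2x}$ for $\Re x>0$. This function has no zeros, so $\vartheta^w$ is defined for all $w\in\C$ and transforms like a modular form of weight $w/2$. The two-variable zeta function of $\Q$ is the meromorphic continuation of
\[
Z_\Q(w,s)=\frac12\int_0^\infty\vartheta(x)^wx^{s/2}\frac{\dd x}{x},\qquad \Re w<\Re s<0 .
\]
The function $\xi_\Q(w,s)=\frac{s(s-w)}{2w}Z_\Q(w,s)$ is entire and invariant under $s\mapsto w-s$, and $\xi_\Q(1,s)$ is Riemann's $\xi$-function. Let $N_{\Q,w}(T)$ be the number of zeros of $\xi_\Q(w,\cdot)$ with $|\Im s|\le T$.

Van der Geer and Schoof \cite{GS} attached such a function to every number field, using their arithmetic Riemann--Roch theorem and following a construction of Pellikaan \cite{Pel} for curves over finite fields. See also Deninger \cite{Den}. The zeros were studied by Lagarias and Rains \cite{LR}. For real $w>0$ they showed that the zeros lie in a vertical strip and that
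\begin{equation}\label{eq:LR}
N_{\Q,w}(T)=\frac T\pi\log\frac{T}{2\pi e}+O(\log T).
\end{equation}
They expressed $\xi_\Q(0,s)$ through the Riemann zeta function, and for $w<0$ they proved that $Z_\Q(w,s)$ is positive on the line $\Re s=w/2$. They asked whether the number of zeros has the same asymptotics for negative $w$ as for positive $w$; see \cite[Sections 1 and 7]{LR}.

The usual proof of \eqref{eq:LR} starts from a half-plane in which the function is a gamma factor times a convergent Dirichlet series. For $w<0$ there is no such half-plane, because the Fourier coefficients of $\vartheta^w$ are not polynomially bounded. We know of no earlier answer to the question. The following statement, contained in Theorems \ref{thm:zeros} and \ref{thm:count}, answers it affirmatively.

\begin{thm*}
Let $u>0$. Then, as $T\to\infty$,
\begin{equation}\label{eq:exact}
N_{\Q,-u}(T)=4\left\lfloor\frac{T}{4\pi}\log\frac{T}{2\pi e}+\frac{14-u}{16}+O\Big(\frac1{\log T}\Big)\right\rfloor .
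\end{equation}
All zeros $\rho$ of $\xi_\Q(-u,\cdot)$ of large modulus are simple and satisfy
\[
|\Re\rho|=\frac{\sqrt{2\pi u\,|\Im\rho|}}{\log(|\Im\rho|/2\pi)}+O(1).
\]
\end{thm*}

These facts come from our main result, Theorem \ref{thm:main}, which is an asymptotic formula for $Z_\Q(w,s)$ with two terms. One term is the gamma factor. The other comes from the essential singularity of $\vartheta^w$ at the cusp $x=i$. The zeros occur where the two cancel. To discard the remaining cusps we regard $\vartheta^w$ as an eta-quotient with complex exponents and use Dedekind's transformation formula for $\log\eta$.

The tools are classical. The use of theta integrals near the boundary of the half-plane to study zeros goes back to Hardy \cite{Har}, and the extraction of a main term from a cusp to Hardy and Ramanujan \cite{HR}. Zeros that escape from vertical strips in a similar way were found by Lagarias and Montague \cite{LM} for the integral of Riemann's $\xi$-function.

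\subsection{Application to complex weights}
The asymptotic formula does not require $w$ to be real. For every $w\in\C\setminus[0,\infty)$ it gives
\begin{equation}\label{eq:count}
N_{\Q,w}(T)=\frac T\pi\log\frac{T}{2\pi e}+O(1),
\end{equation}
and it determines each large zero $\rho$ up to an error $O(\log^{-2}|\rho|)$. Together with the results of \cite{LR}, it shows that the zeros lie in a vertical strip exactly when $w$ is real and nonnegative (Corollary \ref{coro:strip}).

\subsection{Other number fields}
Let $K$ be a number field of degree $n$ and discriminant $\Delta$, and define $N_{K,w}(T)$ in the same way. Theorem \ref{thm:general} states that for every $w\in\C$
\begin{equation}\label{eq:general}
N_{K,w}(T)=\frac T\pi\log\Big(|\Delta|\Big(\frac{T}{2\pi e}\Big)^n\Big)+o(T).
\end{equation}
The error here is not always $O(\log T)$, or even $o(T/\log T)$. Indeed, we prove in Theorem \ref{thm:hex} that
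\begin{equation}\label{eq:hex}
N_{\Q(\sqrt{-3}),-1}(T)=\frac{2T}{\pi}\log\frac{\sqrt3\,T}{2\pi e}+\frac{\pi T}{18\log T}+O\Big(\frac{T}{\log^2T}\Big).
\end{equation}
The extra term is caused by a zero of the theta series of the hexagonal lattice.

\subsection{Plan of the paper and notation}
Section \ref{sec:def} defines the zeta functions and gives a zero-free region for every $K$. Section \ref{sec:eta} estimates $\vartheta^w$ near the imaginary axis. The main theorem is proved in Section \ref{sec:main} and applied to the zeros in Section \ref{sec:zeros}. Sections \ref{sec:general} and \ref{sec:hex} prove \eqref{eq:general} and \eqref{eq:hex}; they depend only on Section \ref{sec:def}. Section \ref{sec:misc} collects some remarks and questions.

Zeros are counted with multiplicity. The field $K$ and the number $w$ are fixed, and implied constants may depend on both. We write $z=\sigma+it$ and $\sigma_+=\max(\sigma,0)$. Logarithms of theta series are the branches that tend to $0$ as $\Re x\to\infty$. Other logarithms and powers are principal unless we say otherwise. In a contour integral, the upper limit $\infty$ means that the path ends with a horizontal half-line running to the right.

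\section{Two-variable zeta functions of number fields}\label{sec:def}

An Arakelov divisor of $K$ determines a Euclidean lattice $L$ of rank $n$. The divisor classes whose lattices have covolume $1$ form a coset $P$ of the compact group $\operatorname{Pic}^0(K)$. We give $P$ its invariant probability measure and put
\[
\vartheta_L(x)=\sum_{v\in L}e^{-\pi x|v|^2},\qquad \mu=n|\Delta|^{-1/n}.
\]
We use three standard facts, for which we refer to \cite{GS}.
\begin{enumerate}
\item[(a)] If $L\in P$ and $0\ne v\in L$, then $|v|^2\ge\mu$. This is the inequality of arithmetic and geometric means.
\item[(b)] Duality $L\mapsto L^*$ preserves the measure on $P$, and $\vartheta_L(1/x)=x^{n/2}\vartheta_{L^*}(x)$.
\item[(c)] For $\Re s>1$, the integral $\int_0^\infty\int_P(\vartheta_L(x)-1)x^{ns/2-1}\dd L\dd x$ is a positive constant times the completed Dedekind zeta function
\[
|\Delta|^{s/2}\big(\pi^{-s/2}\Gamma(s/2)\big)^{r_1}\big((2\pi)^{-s}\Gamma(s)\big)^{r_2}\zeta_K(s),
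\]
where $(r_1,r_2)$ is the signature of $K$.
\end{enumerate}

\begin{deff}
Put $z=ns/2$ and $a=nw/4$. For $x>0$ let
\[
G_w(x)=\int_P\frac{\vartheta_L(x)^w-1}{w}\dd L,
\]
where the integrand means $\log\vartheta_L(x)$ if $w=0$. We define
\begin{equation}\label{eq:Lambda}
\Lambda_w(z)=\frac{n}{2z(z-2a)}+\int_1^\infty G_w(x)\big(x^z+x^{2a-z}\big)\frac{\dd x}x
\end{equation}
and $\xi_K(w,s)=z(z-2a)\Lambda_w(z)$. The number of zeros of the entire function $\xi_K(w,\cdot)$ with $|\Im s|\le T$ is denoted by $N_{K,w}(T)$.
\end{deff}

By (b), $w\Lambda_w(z)=\int_0^\infty\int_P\vartheta_L(x)^wx^{z-1}\dd L\dd x$ when $\Re w<\Re s<0$. Thus $w\Lambda_w(z)$ is the function $Z_K(w,s)$ of \cite{GS,LR}, up to the normalization of the measure. In particular $w\Lambda_w(z)=2Z_\Q(w,s)$ for $K=\Q$. The functions $\xi_K$ and $\Lambda_w$ have the same zeros, and
\begin{equation}\label{eq:sym}
\Lambda_w(2a-z)=\Lambda_w(z)=\overline{\Lambda_{\bar w}(\bar z)} .
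\end{equation}

The splitting point $1$ in \eqref{eq:Lambda} can be moved. For $w\neq0$ and $x_0>0$ we have
\begin{equation}\label{eq:base}
\Lambda_w(z)=\frac1w\Big(\frac{x_0^{z-2a}}{z-2a}-\frac{x_0^z}{z}\Big)+\int_{x_0}^\infty G_w(x)x^{z}\frac{\dd x}x+\int_{1/x_0}^\infty G_w(x)x^{2a-z}\frac{\dd x}x .
\end{equation}
Indeed, this is \eqref{eq:Lambda} for $x_0=1$, and by (b) the right-hand side has derivative zero with respect to $x_0$. When $G_w$ continues analytically, so does \eqref{eq:base} in the variable $x_0$.

Choose $c_0\ge1$ such that $|\vartheta_L(x)-1|\le1/2$ for all $L\in P$ and $\Re x\ge c_0$. Then $G_w$ is holomorphic in this half-plane, and by (a) it satisfies there
\begin{equation}\label{eq:decay}
G_w(x)\ll e^{-\pi\mu\Re x},\qquad G_w(x)-G_1(x)\ll e^{-2\pi\mu\Re x}.
\end{equation}
The function $\Lambda_1$ is the integral in (c). Hence Stirling's formula gives, for $\sigma\ge 2n$ and for the logarithm that is real on the real axis,
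\begin{equation}\label{eq:stirling}
\log\Lambda_1(z)=z\log\frac{z}{\pi e\mu}+O(\log|z|).
\end{equation}
The real part of the main term is $-\pi t/2+\int_0^\sigma\log(|\alpha+it|/\pi\mu)\dd\alpha$ for $t>0$. So for $\sigma\ge2n$ and $t\ge2$,
\begin{equation}\label{eq:lower}
|\Lambda_1(z)|\ge t^{-O(1)}(t/\pi\mu)^\sigma e^{-\pi t/2}.
\end{equation}

We shall also use the elementary inequality
\begin{equation}\label{eq:power}
|(\epsilon+iv)^z|\le v^{\sigma_+}\exp\Big(-\frac{\pi t}2+\frac{7t\epsilon}{6v}\Big)\qquad(\epsilon>0,\ v\ge1,\ t>0,\ \sigma\le t/6).
\end{equation}
It follows from $1\le|\epsilon+iv|\le ve^{\epsilon/v}$ and $\arg(\epsilon+iv)\ge\pi/2-\epsilon/v$.

\begin{lemm}\label{lemm:tail}
Let $\kappa>0$, and let $G$ be holomorphic and $O(e^{-\kappa\Re x})$ for $\Re x\ge c_0$. Suppose that $t\ge2$, $\sigma\le t/6$ and $1\le R\le V=4t/3\kappa$. Then
\[
\int_{c_0+iR}^\infty G(x)x^z\frac{\dd x}x\ll_G e^{-\pi t/2}\big(R^{\sigma_+}e^{7c_0t/6R}+V^{\sigma_+}\big)\log t .
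\]
\end{lemm}

\begin{proof}
Integrate vertically up to $c_0+iV$ and then horizontally, and apply \eqref{eq:power}. The function $\sigma_+\log v+7c_0t/6v$ is convex in $\log v$, so on $[R,V]$ it is largest at an endpoint. This bounds the vertical part. On the horizontal part we have $7t/6V=7\kappa/8$, so the integrand is $O(V^{\sigma_+}e^{-\pi t/2-\kappa\Re x/8})$.
\end{proof}

By complex conjugation there is a corresponding bound for $t<0$, with lower limit $c_0-iR$.

\begin{prop}\label{prop:free}
There is a constant $C_0$ such that $\Lambda_w(z)/\Lambda_1(z)\to1$ as $z\to\infty$ in the region $\sigma\ge C_0|z|/\log|z|$.
\end{prop}

\begin{proof}
By \eqref{eq:sym} we may assume $t\ge0$. In the region considered, \eqref{eq:Lambda} gives
\[
\Lambda_w(z)-\Lambda_1(z)=\int_1^\infty\big(G_w(x)-G_1(x)\big)x^z\frac{\dd x}x+O(1).
\]
By \eqref{eq:stirling} we have $\log|\Lambda_1(z)|\ge C_0|z|-O(|z|)$. Any term $e^{O(|z|)}$ with an implied constant independent of $C_0$ is therefore $o(|\Lambda_1(z)|)$ once $C_0$ is large.

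If $\sigma\le t/6$, move the path to pass through $c_0$ and $c_0+i$, and use Lemma \ref{lemm:tail} with $R=1$ and $\kappa=2\pi\mu$. By \eqref{eq:lower}, the integral is at most $e^{O(|z|)}+t^{O(1)}(2/3)^\sigma|\Lambda_1(z)|$.

If $\sigma\ge t/6$, let $\phi=\arg z\in[0,\arctan6]$. Go from $1$ to $c_0$, then vertically to the ray $\arg x=\phi$, and then along that ray. The first two pieces contribute $e^{O(|z|)}$. By \eqref{eq:decay} and \eqref{eq:stirling}, the ray contributes
\[
\ll e^{-\phi t}\,\Gamma(\sigma)(2\pi\mu\cos\phi)^{-\sigma}\le|z|^{O(1)}2^{-\sigma}|\Lambda_1(z)| .
\]
In both cases the total is $o(|\Lambda_1(z)|)$.
\end{proof}

In particular, by \eqref{eq:sym}, $N_{K,w}(T)$ is finite.

\section{Complex powers of the theta series}\label{sec:eta}

For $\tau$ in the upper half-plane put
\[
E(\tau)=\sum_{m\ge1}\log(1-e^{2\pi im\tau})=\log\eta(\tau)-\frac{\pi i\tau}{12}.
\]

\begin{lemm}\label{lemm:eta}
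Let $y=\Im\tau\le1$, and let $c\ge1$ and $d$ be coprime integers with $|c\tau+d|^2\le4y$. Then
\[
E(\tau)=-\frac{\pi i}{12c(c\tau+d)}+O(y^{-1/2}).
\]
\end{lemm}

\begin{proof}
Choose $g\in\mathrm{SL}_2(\Z)$ with lower row $(c,d)$. Dedekind's transformation formula \cite[Section 3.4]{Apo} can be written as
\[
E(\tau)=E(g\tau)-\frac{\pi i}{12c}\Big(\frac1{c\tau+d}+c\tau+d\Big)+\pi i\,s(d,c)-\frac12\log\big(-i(c\tau+d)\big),
\]
where the Dedekind sum satisfies $|s(d,c)|\le c$. The hypothesis gives $\Im g\tau\ge1/4$, so $E(g\tau)=O(1)$. It also gives $c\le2y^{-1/2}$ and $y\le|c\tau+d|\le2$. The lemma follows.
\end{proof}

\begin{lemm}\label{lemm:theta}
Let $\epsilon=\Re x>0$. Either $\log\vartheta(x)=O(\epsilon^{-1/2})$, or there are coprime odd integers $h$ and $c\ge1$ such that
\begin{equation}\label{eq:cusp}
c^2|x-ih/c|^2\le\epsilon\quad\text{and}\quad\log\vartheta(x)=-\frac{\pi}{4c^2(x-ih/c)}+O(\epsilon^{-1/2}).
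\end{equation}
The implied constants are absolute.
\end{lemm}

\begin{proof}
The first alternative holds for $\epsilon\ge1$, so let $\epsilon<1$. Put $\tau=(1+ix)/2$ and $y=\epsilon/2$. Gauss's identity $\vartheta(x)=\eta(\tau)^2/\eta(2\tau)$ gives
\[
\log\vartheta(x)=2E(\tau)-E(2\tau).
\]
By Dirichlet's approximation theorem there are coprime integers $c,d$ with $1\le c\le y^{-1/2}$ and $|c\Re\tau+d|\le y^{1/2}$. Then $|c\tau+d|^2\le2y$.

Apply Lemma \ref{lemm:eta} to $\tau$ with the pair $(c,d)$. Apply it also to $2\tau$, with the pair $(c/2,d)$ if $c$ is even and $(c,2d)$ if $c$ is odd. For even $c$ the main terms cancel. For odd $c$ they combine to
\[
-\frac{\pi i}{8c(c\tau+d)}=-\frac{\pi}{4c^2(x-ih/c)},\qquad h=c+2d.
\]
If $c^2|x-ih/c|^2>\epsilon$, this is itself $O(\epsilon^{-1/2})$.
\end{proof}

From here until the end of Section \ref{sec:zeros} we assume $K=\Q$ and $w\notin[0,\infty)$, and we set
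\[
b=\sqrt{-\pi w},\qquad\beta=\Re b=\sqrt{\pi(|w|-\Re w)/2}>0 .
\]

\begin{coro}\label{coro:bound}
If $\epsilon=\Re x>0$, then
\[
|\vartheta(x)^w|\le\exp\Big(\frac{\beta^2}{4\epsilon}+O(\epsilon^{-1/2})\Big).
\]
If moreover $|x-ih|^2>\epsilon$ for every odd integer $h$, then $4\epsilon$ may be replaced by $36\epsilon$.
\end{coro}

\begin{proof}
If $\Re p=\epsilon$, then $1/p$ lies on the circle with centre and radius $1/2\epsilon$. Hence $\Re(b^2/p)\le(\Re (b^2)+|b|^2)/2\epsilon=\beta^2/\epsilon$. Apply this to \eqref{eq:cusp} with $p=x-ih/c$. The additional hypothesis forces $c\ge3$.
\end{proof}

\section{The main theorem: an asymptotic formula in complex weight}\label{sec:main}

We now have $z=s/2$ and $a=w/4$. We measure $s$ from the centre of symmetry by writing
\[
s=\frac w2+2i\lambda,\qquad\lambda=Y-iX,\qquad\text{so that}\qquad z=a+X+iY.
\]
Put $A(z)=2\pi^{-z}\Gamma(z)$, so that $\Lambda_1(z)=A(z)\zeta(s)$. For $\Re\lambda>0$ define
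\begin{equation}\label{eq:Phi}
\Phi_w(\lambda)=\lambda\log\frac{\lambda}{\pi e}+ib\sqrt\lambda-\frac i4\log\frac\lambda\pi+\frac{\pi(w-2)}8-ik_w,
\end{equation}
where $k_w=(2-\frac{3w}2)\log2+\frac{w+3}4\log(-w)$. We have
\begin{equation}\label{eq:Phiprime}
\Phi_w'(\lambda)=\log(\lambda/\pi)+O(|\lambda|^{-1/2})\qquad(|\lambda|\ge1).
\end{equation}
Integrating this from $Y$ to $Y-iX$ gives, for $|X|\le Y/6$ and $Y\ge2$,
\begin{align}
\Im\Phi_w(\lambda)&=\beta\sqrt Y-X\log(Y/\pi)+O\big(\log Y+|X|Y^{-1/2}+|X|^3Y^{-2}\big),\label{eq:ImPhi}\\
\Re\Phi_w(\lambda)&=\Re\Phi_w(Y)+O\big(|X|Y^{-1/2}+X^2Y^{-1}\big).\label{eq:RePhi}
\end{align}

\begin{thm}\label{thm:main}
Let $w\in\C\setminus[0,\infty)$. As $Y\to\infty$ we have, uniformly for $-1\le X\le Y/6$,
\begin{equation}\label{eq:main}
Z_\Q(w,s)=w\,\pi^{-s/2}\,\Gamma(s/2)\left(1-e^{-i\Phi_w(\lambda)}+O\Big(\frac{1+|e^{-i\Phi_w(\lambda)}|}{\log Y}\Big)\right).
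\end{equation}
\end{thm}

The last factor in \eqref{eq:main} is $\Lambda_w(z)/A(z)$. For the proof we use the curve
\[
x(r)=r\,e^{i(\pi/2-\delta(r))}\quad(r\ge1/2),\qquad\delta(r)=\delta\min\big(1,\sqrt{2/r}\big),\qquad\delta=\frac{\beta}{2\sqrt Y}.
\]
It is a straight segment for $r\le2$, and the angle $\delta$ is chosen to make it pass through a saddle point near $i$. Let $\mathcal S$ be the part of that segment on which $|x-i|^2\le\Re x$, and put
\[
J=\int_{\mathcal S}\vartheta(x)^wx^z\frac{\dd x}x .
\]

\begin{lemm}\label{lemm:split}
For large $Y$ and $-1\le X\le Y/6$ we have $J\ll2^Xe^{-\pi Y/2+2\beta\sqrt Y}$ and
\begin{equation}\label{eq:split}
\big|\Lambda_w(z)-A(z)-J/w\big|\le Y^{O(1)}e^{-\pi Y/2}\Big(2^Xe^{\frac45\beta\sqrt Y}+(2Y/3\pi)^X\Big).
\end{equation}
\end{lemm}

\begin{proof}
On the curve we have
\begin{equation}\label{eq:oncurve}
|x(r)^z|\asymp r^{X+\Re a}e^{-\pi Y/2+Y\delta(r)}.
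\end{equation}
Use \eqref{eq:base} with $x_0=x(1/2)$; note that $1/x_0=\overline{x(2)}$. The term without an integral is $O(e^{-\pi Y/2+\beta\sqrt Y/2})$.

In the first integral write $G_w(x)=2e^{-\pi x}+H(x)$. Since $G_w$ is a power series in $e^{-\pi x}$ that converges in the unit disc, $H(x)\ll e^{-2\pi\Re x}$ when $\Re x$ is bounded away from $0$. Moreover,
\begin{equation}\label{eq:gamma}
\int_{x_0}^\infty2e^{-\pi x}x^z\frac{\dd x}x=A(z)-2\sum_{m\ge0}\frac{(-\pi)^mx_0^{z+m}}{m!\,(z+m)}=A(z)+O(|x_0^z|).
\end{equation}
We integrate $H(x)x^{z-1}$ along the curve up to $r=V=2Y/3\pi$ and then horizontally.

\emph{The range $1/2\le r\le2$.} Here $\Re x\ge\frac12\sin\delta$. By Corollary \ref{coro:bound}, $\log|\vartheta^w|$ is at most $(1+o(1))\beta\sqrt Y$ on $\mathcal S$ and at most $(\frac19+o(1))\beta\sqrt Y$ on the rest of the segment. Together with \eqref{eq:oncurve}, the first bound gives the estimate for $J$. Since $H=\vartheta^w/w+O(1)$ and $\frac19+\frac12<\frac45$, the second shows that this range contributes $J/w$ with an acceptable error.

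\emph{The range $2\le r\le V$.} Put $p=\sqrt{2Y/r}$. Then $Y\delta(r)=\beta p/2$ and $\Re x=(\beta/p)(1+O(1/Y))$. By Corollary \ref{coro:bound},
\[
\big(1+|\vartheta(x)^w|\big)e^{Y\delta(r)}\le\exp\big(\tfrac34\beta p+O(\sqrt p)\big)\ll\exp\big(\tfrac45\beta p\big).
\]
The function $X\log r+\frac45\beta\sqrt{2Y/r}$ is convex in $\log r$, so it is largest at $r=2$ or at $r=V$. These two values give the two terms on the right of \eqref{eq:split}.

\emph{The horizontal half-line.} On it $\Re x\gg1$, and $v=\Im x$ satisfies $v\le V$ and $v\sim V$. Apply \eqref{eq:power} to the exponent $X+iY$. As $7Y/6v\to7\pi/4<2\pi$, the contribution is at most $Y^{O(1)}V^Xe^{-\pi Y/2}$.

It remains to treat the second integral of \eqref{eq:base}. We take it along $\overline{x(r)}$ for $2\le r\le Y$ and then horizontally. On the curved part, $|x^{2a-z}|$ satisfies \eqref{eq:oncurve} with $r^{-X}\le Y$ in place of $r^X$. The estimate used above for $r\geq2$ therefore gives $Y^{O(1)}e^{-\pi Y/2+\frac45\beta\sqrt Y}$. On the horizontal part $G_w\ll e^{-\pi\Re x}$ and $7Y/6|\Im x|\to7/6<\pi$, so \eqref{eq:power} gives $Y^{O(1)}e^{-\pi Y/2}$.
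\end{proof}

\begin{lemm}\label{lemm:saddle}
Let $X_1=3\beta\sqrt Y/\log Y$. For large $Y$ and $-1\le X\le X_1$,
\[
J=2^w\sqrt\pi\,(b/2)^{(1-w)/2}\lambda^{(w-3)/4}e^{b\sqrt\lambda-\pi\lambda/2}\Big(1+O\Big(\frac1{\log Y}\Big)\Big).
\]
\end{lemm}

\begin{proof}
Write $x=i+p$. Then $\Re(1/p)\ge1$ on $\mathcal S$. Poisson summation gives $\vartheta(i+p)=p^{-1/2}\sum_{m\in\Z}e^{-\pi(m+1/2)^2/p}$, and hence
\[
\log\vartheta(x)=\log2-\frac12\log p-\frac{\pi}{4p}+O\big(e^{-2\pi\Re(1/p)}\big).
\]
The branches agree because both sides are real for $p>0$.

Now put $x=e^{i(\pi/2-\nu)}$. On $\mathcal S$ we have $\Re\nu=\delta$, and $\Im\nu$ runs upwards through the interval defined by $2\cosh(\Im\nu)\le2\cos\delta+\sin\delta$. The endpoints of this interval are $\pm(1+o(1))\sqrt\delta$. Since $1/p=\frac12\cot\frac\nu2+\frac i2$, we obtain
\[
\frac14\log x+\log\vartheta(x)=\log2-\frac12\log\nu-\frac\pi{4\nu}+O\big(|\nu|+e^{-2\pi\Re(1/\nu)}\big).
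\]
Also $x^z=x^{w/4}e^{-\pi\lambda/2+\lambda\nu}$ and $\dd x/x=-i\dd\nu$. Therefore
\[
J=-i\,2^we^{-\pi\lambda/2}\int\nu^{-w/2}\exp\Big(\lambda\nu+\frac{b^2}{4\nu}+O\big(|\nu|+e^{-2\pi\Re(1/\nu)}\big)\Big)\dd\nu .
\]

Substitute $\nu=\omega/\sqrt Y$ with $\omega=b/2+iy$. The variable $y$ runs through a real interval of length $O(Y^{1/4})$ that contains $[-1,1]$, and
\[
\lambda\nu+\frac{b^2}{4\nu}=b\sqrt Y-\sqrt Y\,\frac{y^2}{\omega}+O\Big(\frac{1+|y|}{\log Y}\Big).
\]
We have $\Re(y^2/\omega)=\beta y^2/2|\omega|^2\gg\min(y^2,1)$. Thus the range $|y|\ge Y^{-1/5}$ contributes less than the asserted main term by a factor $\exp(-cY^{1/10})$, for some $c>0$. For $|y|\le Y^{-1/5}$ we have $\sqrt Yy^2/\omega=2\sqrt Yy^2/b+O(Y^{-1/10})$ and $\Re(1/\nu)\gg\sqrt Y$. It follows that
\[
J=2^wY^{w/4-1/2}(b/2)^{-w/2}e^{b\sqrt Y-\pi\lambda/2}\int_{-\infty}^\infty e^{-2\sqrt Yy^2/b}\dd y\cdot\Big(1+O\Big(\frac1{\log Y}\Big)\Big).
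\]
The integral equals $(\pi b/2)^{1/2}Y^{-1/4}$. Finally $\sqrt\lambda=\sqrt Y+O(1/\log Y)$, so $Y$ may be replaced by $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:lower}, $|A(z)|\ge Y^{-O(1)}(Y/\pi)^Xe^{-\pi Y/2}$ for $Y^{1/4}\le X\le Y/6$.

Suppose first that $X\ge X_1$. Then $(2\pi/Y)^X\le e^{-(3+o(1))\beta\sqrt Y}$, so Lemma \ref{lemm:split} gives $\Lambda_w/A=1+O(1/Y)$. By \eqref{eq:ImPhi} we also have $e^{-i\Phi_w(\lambda)}=O(1/Y)$. This proves \eqref{eq:main} in this range.

Now let $X\le X_1$. By Lemma \ref{lemm:saddle}, the first term on the right of \eqref{eq:split} is $O(|J|/Y)$. So is the second if $X\le Y^{1/4}$, and otherwise the second is $O(|A|/Y)$. Hence
\[
\Lambda_w=A+J/w+O\big((|A|+|J|)/Y\big).
\]
Stirling's formula gives
\begin{equation}\label{eq:A}
A(z)=2\sqrt{2\pi}\,\pi^{-w/4}e^{i\pi(w-2)/8}\lambda^{(w-2)/4}e^{-\pi\lambda/2+i\lambda\log(\lambda/\pi e)}\big(1+O(1/Y)\big).
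\end{equation}
Comparing this with Lemma \ref{lemm:saddle} and using $b^2=-\pi w$, we find
\[
-\frac{wA}{J}=e^{i\Phi_w(\lambda)}\big(1+O(1/\log Y)\big).
\]
This completes the proof.
\end{proof}

\section{Application: the position and the number of the zeros}\label{sec:zeros}

By \eqref{eq:Phiprime}, $\Re\Phi_w'>0$ in some half-plane $\Re\lambda\ge Y_0$. Hence $\Phi_w$ is injective there.

\begin{thm}\label{thm:zeros}
Let $w\in\C\setminus[0,\infty)$. For every large integer $m$, the equation $\Phi_w(\lambda)=2\pi m$ has a unique solution $\lambda_m$ with $\Re\lambda_m\ge Y_0$, and $\xi_\Q(w,\cdot)$ has a simple zero
\[
\rho_m(w)=\frac w2+2i\lambda_m+O(\log^{-2}m).
\]
With finitely many exceptions, the zeros of $\xi_\Q(w,\cdot)$ are the distinct numbers
\begin{equation}\label{eq:four}
\rho_m(w),\qquad w-\rho_m(w),\qquad\overline{\rho_m(\bar w)},\qquad w-\overline{\rho_m(\bar w)} .
\end{equation}
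Every zero $\rho$ of large modulus satisfies
\begin{equation}\label{eq:location}
|\Re\rho|=\frac{\sqrt{\pi(|w|-\Re w)\,|\Im\rho|}}{\log(|\Im\rho|/2\pi)}+O(1).
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{prop:free} there are only finitely many zeros with $X\ge|Y|/6$. In view of \eqref{eq:sym}, it suffices to find the zeros with $0\le X\le Y/6$ and $Y$ large, both for $w$ and for $\bar w$.

For fixed large $Y$, the function $\Im\Phi_w(Y-iX)$ is strictly decreasing in $X$. By \eqref{eq:ImPhi} it vanishes at a point
\begin{equation}\label{eq:curve}
X(Y)=\frac{\beta\sqrt Y}{\log(Y/\pi)}+O(1),
\end{equation}
which depends continuously on $Y$. Along this curve $\Phi_w$ is real, and by \eqref{eq:RePhi} it tends to $+\infty$. So $\lambda_m$ exists and lies on the curve, and $\log\Re\lambda_m\sim\log m$.

Let $M$ be a large constant and let $D_m$ be the disc $|\lambda-\lambda_m|\le M/\log^2m$. By \eqref{eq:Phiprime}, on its boundary we have
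\[
|1-e^{-i\Phi_w(\lambda)}|\sim|\Phi_w(\lambda)-2\pi m|\sim M/\log m .
\]
Theorem \ref{thm:main} and Rouch\'e's theorem show that $D_m$ contains exactly one zero, counted with multiplicity. The discs are disjoint for large $m$, since their images under $\Phi_w$ are.

Conversely, at any zero with $0\le X\le Y/6$ and $Y$ large, \eqref{eq:main} forces $e^{-i\Phi_w(\lambda)}=1+O(1/\log Y)$. Thus $\Phi_w(\lambda)=2\pi m+O(1/\log m)$ for some large integer $m$. The image $\Phi_w(D_m)$ contains the disc of radius $M/(2\log m)$ about $2\pi m$, so $\lambda\in D_m$ by injectivity. Finally, \eqref{eq:location} is a restatement of \eqref{eq:curve}.
\end{proof}

\begin{coro}\label{coro:strip}
For $w\in\C$, the zeros of $\xi_\Q(w,\cdot)$ lie in a vertical strip if and only if $w\in[0,\infty)$.
\end{coro}

\begin{proof}
For $w\ge0$ the zeros lie in a strip by \cite[Sections 5 and 6]{LR}. For other $w$ they do not, by \eqref{eq:location}.
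\end{proof}

\begin{thm}\label{thm:count}
Formula \eqref{eq:count} holds for every $w\in\C\setminus[0,\infty)$, and \eqref{eq:exact} holds for every $u>0$.
\end{thm}

\begin{proof}
The function
\[
\varphi_w(Y)=\Re\Phi_w(Y)=Y\log\frac{Y}{\pi e}-(\Im b)\sqrt Y+O(1)
\]
is increasing for large real $Y$. Write $\Im\rho_m(w)=\frac12\Im w+2Y_m$. By \eqref{eq:RePhi} and Theorem \ref{thm:zeros},
\begin{equation}\label{eq:ordinates}
\varphi_w(Y_m)=2\pi m+O(1/\log m).
\end{equation}
So the number of $m$ with $Y_m\le Y$ is $\varphi_w(Y)/2\pi+O(1)$. Adding the four families in \eqref{eq:four}, we get
\[
N_{\Q,w}(T)=\frac1{2\pi}\sum_{\pm}(\varphi_w+\varphi_{\bar w})\Big(\frac T2\pm\frac{\Im w}4\Big)+O(1).
\]
The square roots cancel, because replacing $w$ by $\bar w$ replaces $b$ by $\bar b$. The first-order effects of the two shifts cancel as well. This gives \eqref{eq:count}.

Now let $w=-u$. Then $b$ and $k_w$ are real, so
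\[
\varphi_w(Y)=Y\log\frac Y{\pi e}-\frac{\pi(u+2)}8 .
\]
The four zeros \eqref{eq:four} all have $|\Im\rho|=2Y_m$. By \eqref{eq:ordinates} there is an integer $j$ such that, for large $Y$,
\begin{equation}\label{eq:floor}
N_{\Q,w}(2Y)=4\Big\lfloor\frac{\varphi_w(Y)}{2\pi}+O\Big(\frac1{\log Y}\Big)\Big\rfloor+j .
\end{equation}

To find $j$, choose a large $Y$ with $\varphi_w(Y)=(2m+1)\pi$. Consider the polygonal path in the $z$-plane from $a+Y/6$ through $a+Y/6+iY$ to $a+iY$. On the vertical part $\Lambda_w/A=1+o(1)$, by Proposition \ref{prop:free}. On the horizontal part, Theorem \ref{thm:main} gives
\[
\Lambda_w/A=\big(1+|e^{-i\Phi_w(\lambda)}|\big)(1+o(1)).
\]
Here we use \eqref{eq:RePhi} for $X\le X_1$ and \eqref{eq:ImPhi} for $X\ge X_1$. So the argument of $\Lambda_w/A$ changes by $o(1)$ along the path. The argument of $A$ changes by $\varphi_w(Y)+o(1)$, by Stirling's formula, and that of $z(z-2a)$ changes by $\pi$. The argument principle and \eqref{eq:sym} now give
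\[
N_{\Q,w}(2Y)=\frac2\pi\big(\varphi_w(Y)+\pi+o(1)\big)=4m+4+o(1).
\]
Hence $j=4$, and \eqref{eq:floor} becomes \eqref{eq:exact}.
\end{proof}

\section{A counting formula for every number field}\label{sec:general}

For a general field the series $\vartheta_L$ may have zeros, and $G_w$ need not continue to the whole right half-plane. We do not evaluate the contribution of its singularities. It is enough to show that, after rescaling, the logarithmic size of this contribution is constant. We use the standard compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hor}: on a domain, a sequence of subharmonic functions that is locally uniformly bounded above either tends locally uniformly to $-\infty$, or has a subsequence converging in $L^1_{\mathrm{loc}}$ to a subharmonic function.

\begin{thm}\label{thm:general}
Formula \eqref{eq:general} holds for every number field $K$ and every $w\in\C$.
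\end{thm}

For large $Y$ put
\[
\ell=\frac{Y}{\log Y},\qquad z=a+iY+\ell\omega,\qquad U_Y(\omega)=\frac1Y\log|\Lambda_w(z)| .
\]
On any fixed disc of the $\omega$-plane, $U_Y$ is subharmonic for large $Y$.

\begin{lemm}\label{lemm:limit}
Every sequence $Y\to\infty$ has a subsequence along which $U_Y$ converges in $L^1_{\mathrm{loc}}(\C)$ to a function of $\Re\omega$ alone.
\end{lemm}

\begin{proof}
Let $R=\log Y$ and let $\mathcal C$ be the polygonal path through $1$, $c_0$ and $c_0+iR$. Define
\begin{multline*}
B_Y(z)=\frac{n}{2z(z-2a)}-\frac{n}{2z(z-n/2)}+\int_{\mathcal C}\big(G_w(x)-G_1(x)\big)x^z\frac{\dd x}x\\
+\int_{\overline{\mathcal C}}\big(G_w(x)x^{2a-z}-G_1(x)x^{n/2-z}\big)\frac{\dd x}x .
\end{multline*}
For bounded $\omega$ we have $t>0$ and $\sigma=O(\ell)$, so $|B_Y(z)|\le R^{O(\ell)}=e^{o(Y)}$. Consequently every subharmonic limit of $Y^{-1}\log|B_Y(z)|$ is bounded above by $0$ on the whole $\omega$-plane. By Liouville's theorem for subharmonic functions, such a limit is constant. After passing to a subsequence we may therefore assume that, for almost every $\omega$,
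\[
Y^{-1}\log|B_Y(z)|\to c,
\]
where $c\in[-\infty,0]$ is a constant.

Fix $\omega$ with $\Re\omega>0$. By \eqref{eq:Lambda}, the difference $\Lambda_w-\Lambda_1-B_Y$ consists of three integrals starting at $c_0\pm iR$. Apply Lemma \ref{lemm:tail} to each, with $\kappa=2\pi\mu$ for $G_w-G_1$ and $\kappa=\pi\mu$ for the other two. In those two the exponent has negative real part. Using \eqref{eq:lower}, we obtain
\[
\Lambda_w(z)-\Lambda_1(z)-B_Y(z)\ll e^{-\pi t/2}\big(e^{o(Y)}+(2t/3\pi\mu)^\sigma\log t\big)=o(|\Lambda_1(z)|).
\]
By \eqref{eq:stirling}, $Y^{-1}\log|\Lambda_1(z)|\to\Re\omega-\pi/2$. Hence
\[
U_Y(\omega)\to\max(\Re\omega-\pi/2,\ c)\qquad\text{for almost every $\omega$ with }\Re\omega>0 .
\]

By \eqref{eq:sym}, $U_Y(-\bar\omega)$ is the function $U_Y(\omega)$ formed with $\bar w$ in place of $w$. So along a further subsequence, $U_Y$ also converges almost everywhere in the left half-plane to a finite function of $\Re\omega$.

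Finally, \eqref{eq:Lambda} and \eqref{eq:decay} give $U_Y(\omega)\le|\Re\omega|+o(1)$ uniformly on compact sets. The compactness theorem now yields convergence in $L^1_{\mathrm{loc}}$ along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $N^*(Y)$ be the number of zeros of $\Lambda_w$ with $|\Im(z-a)|\le Y$, and let $M=3C_0$. For $|y|\le1$ consider the rectangle with corners $a\pm M\ell\pm i(Y+\ell y)$. When $Y$ is large, Proposition \ref{prop:free} applies on its right side and everywhere directly to the right of it. So the rectangle contains all the zeros counted by $N^*(Y+\ell y)$.

The rectangle is invariant under $z\mapsto2a-z$. Hence, for almost all $y$, the number $\pi N^*(Y+\ell y)$ is the change of $\arg\xi_K$ along its right and upper sides. We evaluate the first change by \eqref{eq:stirling} and the second by the Cauchy--Riemann equations. This gives
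\begin{equation}\label{eq:argument}
\pi N^*(Y+\ell y)=2Y\log\frac{Y}{\pi e\mu}+O(|y|Y+\ell)+Y\int_{-M}^M\frac{\partial U_Y}{\partial y}(\alpha+iy)\dd\alpha .
\end{equation}

Let $0<\epsilon<1$, and let $\psi\ge0$ be a smooth function of integral $1$ with support in $(0,\epsilon)$ or in $(-\epsilon,0)$. Multiply \eqref{eq:argument} by $\psi(y)$ and integrate. The first derivatives of $U_Y$ are locally integrable, so the last term becomes
\[
-Y\int\!\!\int_{-M}^MU_Y(\alpha+iy)\,\psi'(y)\dd\alpha\dd y .
\]
This is $o(Y)$ by Lemma \ref{lemm:limit}, because $\int\psi'=0$. Since $N^*$ is nondecreasing, the two choices of support give an upper and a lower bound for $N^*(Y)$. Letting $\epsilon\to0$, we conclude that
\[
N^*(Y)=\frac{2Y}\pi\log\frac Y{\pi e\mu}+o(Y).
\]
The number $N_{K,w}(T)$ lies between the two values $N^*(nT/2\pm|\Im a|)$, and $\mu=n|\Delta|^{-1/n}$. This proves \eqref{eq:general}.
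\end{proof}

\section{An example with a third term}\label{sec:hex}

\begin{thm}\label{thm:hex}
Formula \eqref{eq:hex} holds.
\end{thm}

\begin{proof}
For $K=\Q(\sqrt{-3})$ and $w=-1$ we have $z=s$, $a=-1/2$ and $\mu=2/\sqrt3$. The space $P$ consists of the hexagonal lattice $L$ alone, and
\[
\vartheta_L(x)=\Theta(ix/\sqrt3),\qquad\Theta(\tau)=\sum_{j,k\in\Z}e^{2\pi i(j^2+jk+k^2)\tau}.
\]
The series $\Theta$ is a modular form of weight $1$ on $\Gamma_0(3)$ that vanishes at neither cusp. By the valence formula its zeros are simple and are exactly the elliptic points of $\Gamma_0(3)$. These are the points $\tau=(h+\sqrt{-3})/6c$ with $h\in\Z$, $c\ge1$ and $12c\mid h^2+3$. The values $h=\pm3$ give $x=e^{\mp\pi i/3}$. All other zeros have $|h|\ge9$, and hence $|\arg x|\ge\arctan(3\sqrt3)>5\pi/12$.

Thus $G_{-1}=1-1/\vartheta_L$ has just two poles in the sector $|\arg x|\le5\pi/12$, and they are simple. Also $G_{-1}(x)=6e^{-\pi\mu x}+O(e^{-2\pi\mu\Re x})$ for $\Re x\ge c_0$. In this proof we put $A(z)=6(\pi\mu)^{-z}\Gamma(z)$, so that $\Lambda_1=A\zeta_K$.

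In \eqref{eq:base}, move $x_0$ along the circle of radius $1/2$ from $1/2$ to $\frac12e^{5\pi i/12}$. Deform both paths of integration so that they follow the rays $\arg x=\pm5\pi/12$ up to the points $c_0\pm iR$, where $R=(2+\sqrt3)c_0$. The first path crosses the pole at $e^{\pi i/3}$, and the second crosses no pole. The residue is $B(z)=k_0e^{\pi iz/3}$ with a constant $k_0\ne0$.

In the first integral, the term $6e^{-\pi\mu x}$ contributes $A(z)+O(|x_0^z|)$, by the power series of the incomplete gamma function. We estimate what remains trivially on the rays, and by Lemma \ref{lemm:tail} beyond them. Both $5\pi/12$ and $\pi/2-7c_0/6R$ exceed $5/4$. So for $-1/2\le\sigma\le t/6$ and large $t$,
\[
\Lambda_{-1}(z)-A(z)-B(z)\ll\big(e^{O(\sigma_+)-5t/4}+(2t/3\pi\mu)^{\sigma_+}e^{-\pi t/2}\big)\log t .
\]
Suppose that $\sigma\ll t/\log t$. The first term on the right is $o(|B|)$, since $5/4>\pi/3$. The second is $o(|B|)$ if $\sigma\le\sqrt t$, and $o(|A|)$ otherwise. Therefore
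\begin{equation}\label{eq:AB}
\Lambda_{-1}(z)=A(z)+B(z)+o\big(|A(z)|+|B(z)|\big).
\end{equation}

Let $M$ be a large constant and let $T$ not be the ordinate of a zero. By \eqref{eq:sym}, $\frac\pi2N_{K,-1}(T)$ is the change of $\arg\xi_K$ along the polygonal path through $MT/\log T$, $MT/\log T+iT$ and $-\frac12+iT$. On the vertical part $\Lambda_{-1}/A=1+o(1)$, by Proposition \ref{prop:free}. On the horizontal part $|B|$ is constant, while Stirling's formula gives $A'/A=\log T+O(1)$ and
\begin{align*}
\log|A|&=\sigma\log T-\frac{\pi T}2+O(|\sigma|+\log T),\\
\arg A&=T\log\frac{T}{\pi e\mu}+\frac{\pi\sigma}2+O\Big(1+\frac{\sigma^2}T\Big).
\end{align*}
So $|A|=|B|$ at exactly one point $\sigma_*+iT$, and
\[
\sigma_*=\frac{\pi T}{6\log T}+O\Big(\frac T{\log^2T}\Big).
\]

By \eqref{eq:AB}, we have $\Lambda_{-1}\sim A$ for $\sigma\ge\sigma_*+1$ and $\Lambda_{-1}\sim B$ for $\sigma\le\sigma_*-1$. On the disc of radius $4$ about $\sigma_*+1+iT$, the maximum of $|\Lambda_{-1}|$ is at most $T^{O(1)}$ times its value at the centre. The usual application of Jensen's formula \cite[Section 9.4]{Tit} therefore shows that the argument changes by $O(\log T)$ between $\sigma_*+1$ and $\sigma_*-1$. On the rest of the path it changes by $-\pi\sigma_*/3+O(1)$. Altogether,
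\[
\frac\pi2N_{K,-1}(T)=T\log\frac T{\pi e\mu}+\Big(\frac\pi2-\frac\pi3\Big)\sigma_*+O\Big(\frac T{\log^2T}\Big).
\]
This is \eqref{eq:hex}. The excluded values of $T$ follow by right continuity.
\end{proof}

\section{Further remarks and open questions}\label{sec:misc}

\textbf{The Gaussian field.} For $K=\Q(i)$ the only theta series is $\vartheta^2$, so $\xi_K(w,s)$ is a constant multiple of $\xi_\Q(2w,2s)$. The results of Section \ref{sec:zeros} therefore apply to this field. In particular, the error in \eqref{eq:general} is $O(1)$ for $K=\Q(i)$ and $w\notin[0,\infty)$.

\textbf{The error term for other fields.} The compactness argument of Section \ref{sec:general} gives no rate. Is the error in \eqref{eq:general} always $O(T/\log T)$? By Theorem \ref{thm:hex}, this would be the best possible bound valid for all $K$ and $w$.

\textbf{Uniformity in the weight.} Our estimates are for fixed $w$, and they degenerate as $w$ approaches $[0,\infty)$, where $\beta$ tends to $0$. We have not described how the regularly spaced zeros of Theorem \ref{thm:zeros} pass into those of the Riemann zeta function as $w\to1$.

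\end{document}
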